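\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.5in]{geometry}
\usepackage{microtype}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\newtheorem*{problemN}{The normal complement problem}
\newtheorem*{problemH}{The homological splitting problem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\UT}{UT}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Sus}{\Sigma^\infty_+}
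\newcommand{\id}{\mathrm{id}}

\title{Homological Splitting in Unit Groups of Group Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a nonzero commutative ring and $p$ a prime. We prove that the inclusion of $G$ into the unit group of $RG$ is split injective on integral homology for every finite $p$-group $G$ if and only if $p$ is not invertible in $R$. In particular, the Schur multiplier and all higher integral homology groups of a finite $p$-group $G$ are direct summands of those of the unit group of $\F_pG$, even when $G$ has no normal complement there. This settles the homological form of the normal complement problem for the class of finite $p$-groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group and $R$ a nonzero commutative ring. We write $V(RG)$ for the group of units of $RG$ of augmentation one. It contains $G$, and the full unit group is $R^\times\times V(RG)$. In the 1970s, Dennis \cite{Den77} raised the following question.

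\begin{problemN}
For which $G$ and $R$ does the inclusion $G\to V(RG)$ admit a retraction?
\end{problemN}

The case where $G$ is a finite $p$-group and $R=\F_p$ has received particular attention, because suitable retractions recover $G$ from its modular group algebra; see \cite{Mar22}. A retraction exists when $G$ is abelian \cite{Joh78}, and when $G$ has class two and elementary abelian derived subgroup \cite{San89}. On the other hand, Ivory \cite{Ivo80} showed that there is none for the dihedral group of order $16$.

A retraction of groups splits the induced map on homology. This leads to a weaker question, which remains meaningful for groups such as Ivory's.

\begin{problemH}
For which rings $R$ is the map
$$
 H_n(G;\Z)\longrightarrow H_n(V(RG);\Z)
$$
split injective for every finite $p$-group $G$ and every $n\geq1$?
\end{problemH}

There is a classical partial answer. The homomorphism of augmented algebras $R[V(RG)]\to RG$ induces a map
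\begin{equation}\label{eq:classical}
 H_n(V(RG);R)=\Tor_n^{R[V(RG)]}(R,R)\longrightarrow\Tor_n^{RG}(R,R)=H_n(G;R),
\end{equation}
which is left inverse to the map induced by the inclusion. This settles the case $R=\Z$. For $R=\F_p$, however, \eqref{eq:classical} concerns only homology modulo $p$, and this does not formally control the integral homology (Remark~\ref{rem:not-formal}). Moreover, \eqref{eq:classical} is natural in $G$, whereas no integral splitting over $\F_p$ can be natural in $G$, even in degree one (Proposition~\ref{prop:not-natural}).

Our main result shows that the characteristic of $R$ is nevertheless no obstacle, and determines exactly the rings for which splitting holds. Let $\UT_4(F)$ denote the group of upper unitriangular $4\times4$ matrices over a field $F$. All coefficient groups carry the trivial action.

\begin{letterthm}\label{thm:main}
Let $R$ be a nonzero commutative ring and let $p$ be a prime. The following are equivalent:
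\begin{enumerate}
 \item $p$ is not invertible in $R$;
 \item for every group $G$, every finite abelian $p$-group $A$ and every $n\geq0$, the restriction map
 $$
  H^n(V(RG);A)\longrightarrow H^n(G;A)
 $$
 is surjective;
 \item for every finite group $G$ and every $n\geq1$, the map
 $$
  H_n(G;\Z)\longrightarrow H_n(V(RG);\Z)
 $$
 is split injective on the $p$-primary component of $H_n(G;\Z)$;
 \item the map $H_2(G_p;\Z)\to H_2(V(RG_p);\Z)$ is injective, where $G_p$ is the quotient of $\UT_4(\F_{p^2})$ by its center.
\end{enumerate}
\end{letterthm}

\begin{lettercor}\label{cor:modular}
Let $G$ be a finite $p$-group and let $k$ be a field of characteristic $p$.
\begin{enumerate}
 \item For every $n$, the inclusion identifies $H_n(G;\Z)$ with a direct summand of $H_n(V(kG);\Z)$.
 \item Every central extension of $G$ by a finite abelian $p$-group is the restriction of a central extension of $V(kG)$.
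\end{enumerate}
\end{lettercor}

Theorem~\ref{thm:main} falls short of the normal complement problem itself, since it does not decide which finite $p$-groups are retracts of $V(\F_pG)$. It shows that the induced maps on integral homology groups never obstruct such a retraction.

\subsection*{Related work.}
The proof of the implication $(1)\Rightarrow(2)$ is a short deduction from known structural results on topological Hochschild homology. Detecting the homology of a group through the constant loops in its free loop space is the idea behind the work of B\"okstedt, Hsiang and Madsen on the assembly map in algebraic $K$-theory \cite{BHM93}. L\"uck, Reich, Rognes and Varisco \cite{LRRV19} studied the corresponding assembly maps for topological cyclic homology over general coefficient rings. We combine this idea with the computation of the homotopy fixed points of the circle action on $\THH(k)$, in the form given in \cite{NS18,BMS19}. For a perfect field $k$, this computation produces the ring of Witt vectors $W(k)$. This is what allows units in characteristic $p$ to detect torsion of arbitrary $p$-power order. The converse implication is elementary.

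\setcounter{tocdepth}{1}
\tableofcontents

\section{Topological Hochschild homology}\label{sec:thh}

Let $\T$ be the circle group and $\Sph$ the sphere spectrum. A \textbf{spectrum with $\T$-action} is a functor from $B\T$ to the $\infty$-category of spectra, and an \textbf{equivariant map} is a map of such functors. The functor that equips a spectrum with the trivial action is left adjoint to the homotopy fixed point functor $X\mapsto X^{h\T}$. We write $\otimes$ for the smash product, and we identify abelian groups and rings with their Eilenberg--Mac~Lane spectra. In particular, $\otimes_\Z$ denotes the derived tensor product.

For a discrete group $\Gamma$, let $\Sph[\Gamma]$ be its spherical group ring. Let $LB\Gamma$ be the free loop space of $B\Gamma$, on which $\T$ acts by rotating loops. We use the following four results.
\begin{enumerate}
 \item[(T1)] $\THH$ is a symmetric monoidal functor from $\mathbb E_1$-ring spectra to spectra with $\T$-action \cite[\S IV.2]{NS18}.
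 \item[(T2)] There is an equivariant equivalence $\THH(\Sph[\Gamma])\simeq\Sus LB\Gamma$, natural in $\Gamma$ \cite[\S IV.3]{NS18}.
 \item[(T3)] There is an equivariant map of $\mathbb E_\infty$-rings $\Z\to\THH(\F_p)$, where $\T$ acts trivially on $\Z$ \cite[\S IV.4]{NS18}.
 \item[(T4)] If $k$ is a perfect field of characteristic $p$, then $\pi_0\bigl(\THH(k)^{h\T}\bigr)\cong W(k)$ as rings \cite[\S6.1]{BMS19}.
\end{enumerate}

Fix a perfect field $k$ of characteristic $p$, and set
$$
 T=\THH(k),\qquad E=T^{h\T}.
$$
By (T3) and the inclusion $\F_p\subseteq k$, the spectrum $T$ is a $\Z$-algebra in spectra with $\T$-action. Hence $E$ is a $\Z$-algebra. For a finite abelian group $A$, the unit of $E$ gives a map
$$
 \eta_A:A\longrightarrow E\otimes_\Z A.
$$

\begin{lemma}\label{lem:coefficients}
Let $A$ be a finite abelian $p$-group, with trivial $\T$-action.
\begin{enumerate}
 \item The canonical map $E\otimes_\Z A\to(T\otimes_\Z A)^{h\T}$ is an equivalence.
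 \item There is a map $r_A:E\otimes_\Z A\to A$ such that $r_A\circ\eta_A\simeq\id_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $E\otimes_\Z M\to(T\otimes_\Z M)^{h\T}$ is a natural transformation between exact functors of the $\Z$-module spectrum $M$. It is an equivalence for $M=\Z$. Since $A$ is the cofiber of a map between finitely generated free abelian groups, it is also an equivalence for $M=A$. This proves the first assertion.

Choose $m\geq1$ with $p^mA=0$. Every $\Z$-module spectrum is equivalent to the direct sum of its shifted homotopy groups, because $\Z$ has global dimension one. By (T4), there is therefore a $\Z$-linear map $E\to W(k)$ inducing the isomorphism of (T4) on $\pi_0$. The element $1\in W(k)/p^m$ has additive order $p^m$, and $\Z/p^m$ is injective as a module over itself. Thus there is an additive map $W(k)/p^m\to\Z/p^m$ sending $1$ to $1$. By composition we obtain a $\Z$-linear map
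$$
 r:E\longrightarrow\Z/p^m
$$
that sends $1$ to $1$ on $\pi_0$. Define $r_A$ as the composite
$$
 E\otimes_\Z A\xrightarrow{\ r\otimes\id\ }\Z/p^m\otimes_\Z A
 \longrightarrow\pi_0(\Z/p^m\otimes_\Z A)=A,
$$
where the second map is the truncation of a connective spectrum. Then $r_A\circ\eta_A$ is a self-map of the Eilenberg--Mac~Lane spectrum $A$ inducing the identity on $\pi_0$. Hence it is homotopic to the identity.
\end{proof}

We give $\Sus B\Gamma$ the trivial $\T$-action. The inclusion of the constant loops is then an equivariant map
$$
 c_\Gamma:\Sus B\Gamma\longrightarrow\Sus LB\Gamma,
$$
natural in $\Gamma$.

\begin{lemma}\label{lem:loops}
For every discrete group $\Gamma$, there is an equivariant map
$$
 q_\Gamma:\Sus LB\Gamma\longrightarrow\Sus B\Gamma
$$
such that $q_\Gamma\circ c_\Gamma$ is equivariantly homotopic to the identity.
\end{lemma}

\begin{proof}
Let $L_1\subseteq LB\Gamma$ be the component of null-homotopic loops, and let $L'$ be the union of the other components. Both are $\T$-invariant, since $\T$ is connected. Hence
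$$
 \Sus LB\Gamma\simeq\Sus L_1\oplus\Sus L'
$$
as spectra with $\T$-action. Evaluation at a point of the circle is a fibration $L_1\to B\Gamma$. Its fiber is the identity component of $\Omega B\Gamma\simeq\Gamma$, which is contractible. The inclusion of the constant loops $B\Gamma\to L_1$ is a section of this fibration, so it is an equivalence of underlying spaces. It is equivariant, and therefore induces an equivalence of spectra with $\T$-action. Define $q_\Gamma$ to be the inverse of this equivalence on $\Sus L_1$ and zero on $\Sus L'$.
\end{proof}

\section{Extension of cohomology classes}

We keep the notation of Section~\ref{sec:thh}. Let $G$ be an arbitrary group, put $V=V(kG)$, and let $i:G\to V$ be the inclusion. The inclusion of $V$ in $kG$ extends to a map of $\mathbb E_1$-rings
$$
 \varphi:\Sph[V]\longrightarrow\Z[V]\longrightarrow kG.
$$
Since $kG\simeq k\otimes\Sph[G]$, the results (T1) and (T2) give an equivariant equivalence
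$$
 \THH(kG)\simeq T\otimes\Sus LBG.
$$
Define an equivariant map $t$ as the composite
\begin{equation}\label{eq:t}
 \Sus BV\xrightarrow{\ c_V\ }\Sus LBV
 \xrightarrow{\ \THH(\varphi)\ }T\otimes\Sus LBG
 \xrightarrow{\ \id\otimes q_G\ }T\otimes\Sus BG.
\end{equation}
Let $\eta_T:\Sph\to T$ denote the unit.

\begin{lemma}\label{lem:restriction}
The composite $t\circ\Sus Bi$ is equivariantly homotopic to
$$
 \eta_T\otimes\id:\Sus BG\longrightarrow T\otimes\Sus BG.
$$
\end{lemma}

\begin{proof}
The map $\varphi\circ\Sph[i]$ and the canonical map
$$
 \Sph\otimes\Sph[G]\longrightarrow k\otimes\Sph[G]
$$
are $\mathbb E_1$-maps from a connective ring spectrum to a discrete ring. They induce the same homomorphism $\Z G\to kG$ on $\pi_0$, so they are homotopic as $\mathbb E_1$-maps. By (T1) and (T2), it follows that
$$
 \THH(\varphi)\circ\Sus LBi\simeq\eta_T\otimes\id
$$
as equivariant maps $\Sus LBG\to T\otimes\Sus LBG$. Using the naturality of the constant loops and Lemma~\ref{lem:loops}, we obtain
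\begin{align*}
 t\circ\Sus Bi
 &\simeq(\id\otimes q_G)\circ\THH(\varphi)\circ\Sus LBi\circ c_G\\
 &\simeq\eta_T\otimes(q_G\circ c_G)\\
 &\simeq\eta_T\otimes\id.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:extension}
For every finite abelian $p$-group $A$ and every $n\geq0$, the restriction map
$$
 i^*:H^n(V(kG);A)\longrightarrow H^n(G;A)
$$
is surjective.
\end{proposition}

\begin{proof}
Represent a class in $H^n(G;A)$ by a map $x:\Sus BG\to\Sigma^nA$, and regard $x$ as an equivariant map for the trivial actions. Consider the equivariant composite
\begin{equation}\label{eq:composite}
 \Sus BV\xrightarrow{\ t\ }T\otimes\Sus BG
 \xrightarrow{\ \id\otimes x\ }T\otimes\Sigma^nA
 \longrightarrow\Sigma^n(T\otimes_\Z A).
\end{equation}
The source has trivial action. By adjunction and Lemma~\ref{lem:coefficients}(1), the map \eqref{eq:composite} corresponds to a map of spectra
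$$
 y:\Sus BV\longrightarrow\Sigma^n(T\otimes_\Z A)^{h\T}\simeq\Sigma^n(E\otimes_\Z A).
$$
Set $\widetilde x=\Sigma^nr_A\circ y$. This is a class in $H^n(V;A)$.

By Lemma~\ref{lem:restriction}, the restriction of \eqref{eq:composite} to $\Sus BG$ is equivariantly homotopic to $x$ followed by the unit map $\Sigma^nA\to\Sigma^n(T\otimes_\Z A)$. The adjoint of this unit map is $\Sigma^n\eta_A$. Hence
$$
 y\circ\Sus Bi\simeq\Sigma^n\eta_A\circ x.
$$
Lemma~\ref{lem:coefficients}(2) now gives
$$
 i^*\widetilde x=\Sigma^n(r_A\circ\eta_A)\circ x=x,
$$
as required.
\end{proof}

The projection $q_G$ in \eqref{eq:t} does not commute with all group homomorphisms, because a nontrivial loop may become trivial in a quotient. The next result shows that some failure of naturality is unavoidable. Note that, for abelian $G$, a retraction of $H_1(G;\Z)\to H_1(V(\F_pG);\Z)$ is the same as a retraction of $V(\F_pG)$ onto $G$.

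\begin{proposition}\label{prop:not-natural}
There is no family of retractions $\rho_G:V(\F_pG)\to G$, indexed by the finite abelian $p$-groups, that commutes with all homomorphisms between these groups.
\end{proposition}

\begin{proof}
Suppose that such a family exists. Let $C=\langle a\rangle$ be cyclic of order $p^2$, and let $G=C\times\dots\times C$ with $p$ factors and standard generators $a_1,\dots,a_p$. Put
$$
 u=1+(a_1-1)\cdots(a_p-1)\in V(\F_pG).
$$
Every coordinate projection $G\to C$ sends $u$ to $1$. Hence all coordinates of $\rho_G(u)$ are trivial, and $\rho_G(u)=1$. The multiplication map $G\to C$ sends $u$ to
$$
 1+(a-1)^p=a^p.
$$
Therefore $a^p=\rho_C(a^p)=1$, a contradiction.
\end{proof}

\begin{remark}\label{rem:not-formal}
Injectivity on mod $p$ homology in all degrees does not imply injectivity on integral homology, even for complexes whose homology groups are finite $p$-groups. Let $D$ be the free complex with basis $b$ in degree zero, $a,a'$ in degree one and $e$ in degree two, where
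$$
 da=p^2b,\qquad da'=pb,\qquad de=p(a-pa').
$$
Let $C$ be the subcomplex spanned by $a$ and $b$. All differentials vanish modulo $p$, so $C\to D$ is injective on mod $p$ homology. However, $H_0(C)=\Z/p^2$ and $H_0(D)=\Z/p$.
\end{remark}

\section{Rings in which \texorpdfstring{$p$}{p} is invertible}

We use the convention $[x,y]=xyx^{-1}y^{-1}$. Two commuting elements $g,z$ of a group $\Gamma$ define a homomorphism $\Z^2\to\Gamma$. We write
$$
 g\wedge z\in H_2(\Gamma;\Z)
$$
for the image of the standard generator of $H_2(\Z^2;\Z)$. This class is natural with respect to group homomorphisms. The following two properties are standard.

\begin{lemma}\label{lem:tori}
Let $g,z\in\Gamma$ commute.
\begin{enumerate}
 \item If $z$ lies in the derived subgroup of the centralizer $C_\Gamma(g)$, then $g\wedge z=0$.
 \item If $g$ and $z$ have noncommuting lifts in some central extension of $\Gamma$, then $g\wedge z\neq0$.
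\end{enumerate}
\end{lemma}

\begin{proof}
The homomorphism $\Z\times C_\Gamma(g)\to\Gamma$, $(j,y)\mapsto g^jy$, and the homology cross product give a homomorphism
$$
 H_1(\Z;\Z)\otimes H_1(C_\Gamma(g);\Z)\longrightarrow H_2(\Gamma;\Z).
$$
It sends $1\otimes[z]$ to $g\wedge z$. This proves the first assertion.

For the second, let $B$ be the kernel of the central extension and let $\kappa\in H^2(\Gamma;B)$ be its class. The pullback of the extension to $\Z^2$ is nonabelian, so its class in
$$
 H^2(\Z^2;B)\cong\Hom(H_2(\Z^2;\Z),B)
$$
is nonzero. Thus $\kappa$ takes a nonzero value on $g\wedge z$.
\end{proof}

Put $F=\F_{p^2}$. For $1\leq i<j\leq4$ and $a\in F$, let $e_{ij}(a)\in\UT_4(F)$ be the corresponding elementary matrix. We have
\begin{equation}\label{eq:steinberg}
 [e_{ij}(a),e_{jl}(b)]=e_{il}(ab),
\end{equation}
and $e_{ij}(a)$ commutes with $e_{lm}(b)$ whenever $j\neq l$ and $i\neq m$. The center of $\UT_4(F)$ is $e_{14}(F)$, so
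$$
 G_p=\UT_4(F)/e_{14}(F).
$$
We use the same symbols for the images of the elementary matrices in $G_p$. Set
$$
 g=e_{12}(1),\qquad z=e_{24}(1),\qquad Y=e_{13}(F).
$$
By \eqref{eq:steinberg}, the elements $g$ and $z$ commute in $G_p$. The subgroup $Y$ is central in $G_p$ and elementary abelian of order $p^2$. Define
$$
 \Pi=\prod_{1\neq K\leq Y}G_p/K,
$$
and let $\delta:G_p\to\Pi$ be the diagonal homomorphism.

\begin{lemma}\label{lem:class-dies}
The class $g\wedge z\in H_2(G_p;\Z)$ is nonzero, and $\delta_*(g\wedge z)=0$.
\end{lemma}

\begin{proof}
In the central extension $\UT_4(F)$ of $G_p$, we have
$$
 [e_{12}(1),e_{24}(1)]=e_{14}(1)\neq1.
$$
Hence $g\wedge z\neq0$ by Lemma~\ref{lem:tori}(2).

Let $1\neq K\leq Y$, and choose $b\neq0$ with $e_{13}(b)\in K$. Since $[g,e_{23}(b)]=e_{13}(b)$, the element $e_{23}(b)$ centralizes $g$ in $G_p/K$. The element $e_{34}(b^{-1})$ also centralizes $g$, and
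$$
 [e_{23}(b),e_{34}(b^{-1})]=z.
$$
Making such a choice in every coordinate, we see that $\delta(z)$ is a commutator of two elements of $C_\Pi(\delta(g))$. Lemma~\ref{lem:tori}(1) gives $\delta(g)\wedge\delta(z)=0$.
\end{proof}

\begin{proposition}\label{prop:invertible}
If $p$ is invertible in $R$, then $H_2(G_p;\Z)\to H_2(V(RG_p);\Z)$ is not injective.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:class-dies}, it suffices to show that the inclusion $G_p\to V(RG_p)$ factors through $\delta$.

For $K\leq Y$, put
$$
 \widehat K=\frac1{|K|}\sum_{y\in K}y\in RG_p.
$$
This is a central idempotent, and $\widehat K\widehat L=\widehat{KL}$ for $K,L\leq Y$. Define
$$
 \varepsilon_Y=\widehat Y,\qquad
 \varepsilon_K=\widehat K-\widehat Y\quad(|K|=p).
$$
Two distinct subgroups of order $p$ generate $Y$, so these elements are pairwise orthogonal central idempotents. Every nontrivial element of $Y$ lies in exactly one of the $p+1$ subgroups of order $p$. Hence
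$$
 \sum_{|K|=p}\widehat K=1+p\widehat Y,
 \qquad\text{and therefore}\qquad
 \sum_{1\neq K\leq Y}\varepsilon_K=1.
$$
Moreover, $y\varepsilon_K=\varepsilon_K$ for every $y\in K$. It follows that
$$
 \psi\bigl((x_KK)_K\bigr)=\sum_{1\neq K\leq Y}x_K\varepsilon_K
$$
is a well-defined homomorphism from $\Pi$ to the unit group of $RG_p$. It takes values in $V(RG_p)$, because $\varepsilon_Y$ has augmentation one and the other $\varepsilon_K$ have augmentation zero. Finally, $\psi(\delta(x))=x$ for every $x\in G_p$.
\end{proof}

\section{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1). Choose a maximal ideal $\mathfrak m$ of $R$ containing $p$, and let $k$ be an algebraic closure of $R/\mathfrak m$. This is a perfect field of characteristic $p$. The map $R\to k$ induces a homomorphism $V(RG)\to V(kG)$ that is the identity on $G$. By Proposition~\ref{prop:extension}, every class in $H^n(G;A)$ extends to $V(kG)$, and its pullback to $V(RG)$ is the required extension. This proves (2).

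Assume (2). Let $G$ be finite and $n\geq1$. Then $H_n(G;\Z)$ is finite. Let $A$ be its $p$-primary component. By the universal coefficient theorem, some class $x\in H^n(G;A)$ induces the projection $H_n(G;\Z)\to A$. Extend $x$ to a class $\widetilde x\in H^n(V(RG);A)$. Evaluation of $\widetilde x$ is a homomorphism $H_n(V(RG);\Z)\to A$ whose composite with $A\to H_n(V(RG);\Z)$ is the identity. This proves (3).

Since $G_p$ is a finite $p$-group, so is $H_2(G_p;\Z)$. Thus (3) implies (4). Finally, (4) implies (1) by Proposition~\ref{prop:invertible}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:modular}]
The first assertion is clear for $n=0$. For $n\geq1$, the group $H_n(G;\Z)$ is a finite $p$-group, so it follows from Theorem~\ref{thm:main}(3). The second assertion is the case $n=2$ of Theorem~\ref{thm:main}(2).
\end{proof}

\end{document}
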